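\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\r{\mathbb R}
\def\z{\mathbb Z}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Lattice-regular polytopes]{A short proof of the classification
of lattice-regular polytopes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it MSC-class}: 52B20; 52B15; 11H06}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Karpenkov's classification of
lattice-regular convex polytopes in all dimensions. It uses neither
the classification of Euclidean regular polytopes nor that of root
systems.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction.}

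Throughout the paper a {\it polytope} is convex and has the same
dimension $n\ge1$ as the space in which it is considered. A {\it flag}
of a polytope $P$ is a chain of faces
$F_0\subset F_1\subset\dots\subset F_n=P$ with $\dim F_i=i$.
A {\it lattice} is a discrete subgroup of full rank or, when we speak
of points, a translate of such a subgroup.

Once a lattice is fixed, a polytope with all vertices in it is a {\it
lattice polytope}, and an affine transformation mapping the lattice
onto itself is {\it lattice-affine}. Polytopes related by such a
transformation are {\it lattice-congruent}. A lattice polytope is {\it
lattice-regular} when the lattice-affine transformations preserving it
act transitively on its flags.

Lattice-regular polytopes were classified by
O.~Karpenkov~\cite{Kar}. Our aim is a simpler proof of his result
(Theorem~\ref{main} in Section~\ref{statement}).

\vspace{2mm}

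We know of two earlier proofs. The one in~\cite{Kar} starts from
Schl\"afli's list of Euclidean regular polytopes and McMullen's
theorem~\cite{McM} on combinatorially regular polytopes. It continues
with a case analysis in the plane and with matrix computations for
each family. P.-L.~Montagard and N.~Ressayre~\cite{MR} observed that
the primitive vectors along the edges form a root system, and that the
lattice lies between its root and weight lattices. They then go
through the classification of simply laced root systems, using the
root systems of faces and two kinds of dual polytopes. Half-cubes and
the types $E_6$, $E_7$, $E_8$ are excluded by separate arguments.

In the present proof the shape of the polytope is found from one
inequality. Scale the polytope so that its edges have squared
length~$2$. The lattice forces the squared edge length $d$ of the
vertex figure to be an even integer. The vertex figure again has its
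vertices in a lattice, so its shape is known by induction, and its
circumradius is less than $\sqrt2$. This gives $d\rho^2<4$, where
$\rho$ is read from a table with five rows, and every solution leads
back to the same table. No candidate remains to be excluded. The
possible lattices are then found by two short computations, one for
simplices and hexagons and one for all the other shapes.

The ingredients are not new. The integrality Lemma~\ref{integral} and
the idea of listing the invariant lattices between the edge lattice
and its dual come from~\cite{MR}. Bounding the circumradius of the
vertex figure is the classical criterion of Schl\"afli,
see~\cite[Ch.~VII]{Cox}. The lattices that appear are well known, and
octahedra and 24-cells were already related to cubes in~\cite{Kar}.
What we add is the combination of integrality with Schl\"afli's
criterion in an induction that stays among polytopes with vertices in
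a lattice. This induction replaces both classification theorems.

\vspace{2mm}

Section~\ref{euclid} contains the Euclidean preliminaries, and
Section~\ref{statement} the list of polytopes and the theorem. The
shapes are determined in Section~\ref{shapes}, and the lattices in
Sections~\ref{simplices} and~\ref{cubes}. In Section~\ref{final} we
match the result with the list.

\section{Regular polytopes in Euclidean space.}\label{euclid}

A {\it symmetry} of a polytope in Euclidean space is an isometry
preserving it. The polytope is {\it regular} if its symmetries are
transitive on flags. The {\it neighbours} of a vertex $v$ are the
vertices $w$ joined to $v$ by an edge, and the differences $w-v$ are
the {\it edge vectors}.

We take for granted two basic facts on polytopes
(see~\cite[Lectures~2 and~3]{Zie}). The graph of vertices and edges is
connected. The cone spanned by $P$ at a vertex $v$ is generated by the
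edges at $v$, and its faces correspond to the faces of $P$ containing
$v$.

\subsection{Reflections and vertex figures.}

\begin{lemma}\label{basic}
Let $P$ be a regular $n$-dimensional polytope with edge length $\ell$.

{\rm(i)} A flag-transitive group of affine transformations preserving
$P$ contains all affine transformations preserving $P$. In particular,
all of them are symmetries.

{\rm(ii)} The reflection exchanging the ends of an edge is a symmetry
of $P$.

{\rm(iii)} If $n\ge2$, the neighbours of a vertex are the vertices of
a regular $(n{-}1)$-dimensional polytope, called the {\rm vertex
figure}. Its circumradius is less than $\ell$.

{\rm(iv)} Up to isometry, $P$ is determined by $\ell$ and the vertex
figure.
\end{lemma}

\begin{proof}
(i) Let $c_0,\dots,c_n$ be the centroids of the faces of a flag. They
are affinely independent, since $c_i$ is not in the affine hull of
$F_{i-1}$. Hence an affine transformation preserving $P$ is determined
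by the image of one flag.

(ii) Take a flag with $F_0=v$ and $F_1=[v,w]$. The symmetry that
replaces $v$ by $w$ and keeps the other faces of the flag fixes
$c_1,\dots,c_n$. So it is the reflection in the hyperplane through
these points.

(iii) A neighbour $x$ of $v$ satisfies $|x-c_n|=|v-c_n|$ and
$|x-v|=\ell$. It therefore lies in the hyperplane $H$ given by
$\sca{x-v}{c_n-v}=\ell^2/2$, which misses $v$. Thus the neighbours are
the vertices of the section of the cone at $v$ by $H$. The flags of
this section correspond to the flags of $P$ through $v$, so the
symmetries fixing $v$ are transitive on them. The squared circumradius
of the section is $\ell^2-\operatorname{dist}(v,H)^2<\ell^2$.

(iv) The data determine a vertex $v$ together with its neighbours, up
to isometry. Let $\Gamma$ be the group generated by the reflections
exchanging $v$ with its neighbours. By (ii) it consists of symmetries.
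For $g\in\Gamma$ the neighbours of $gv$ are the points $grv$, where
$r$ runs over these reflections. By connectedness the vertex set of
$P$ is $\Gamma v$.
\end{proof}

\subsection{Five standard shapes.}\label{standard}

Let $u_1,\dots,u_n$ be a basis. We write $x_1,\dots,x_n$ for the
coordinates of a vector $x$ in it. A {\it signed permutation} is a
linear map that permutes the $u_i$ and changes some of their signs.

The following regular polytopes will be called {\it standard}; the
word ``octahedron'' is used in every dimension $n\ge3$. All of them
have edges of squared length~$2$. In the table $\rho$ is the
circumradius, and $d$ is the squared edge length of the vertex figure
(for $n\ge2$).

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|c|c|l|c}
polytope & vertices & $\sca{u_i}{u_j}$ & $\rho^2$ & vertex figure & $d$\\
\hline
simplex, $n\ge1$ & $0$, $u_i$ & $1+\delta_{ij}$ & $\frac n{n+1}$
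 & simplex & 2\\
cube, $n\ge2$ & all $x_i\in\{0,1\}$ & $2\delta_{ij}$ & $\frac n2$
 & simplex & 4\\
hexagon, $n=2$ & $\pm u_1$, $\pm u_2$, $\pm(u_1{-}u_2)$
 & $1+\delta_{ij}$ & 2 & segment & 6\\
octahedron, $n\ge3$ & $\pm u_i$ & $\delta_{ij}$ & 1
 & octahedron$^*$ & 2\\
24-cell, $n=4$ & $\pm u_i$, $\frac12(\pm u_1{\pm}u_2{\pm}u_3{\pm}u_4)$
 & $2\delta_{ij}$ & 2 & 3-cube & 2
\end{tabular}

\smallskip
$^*$A square if $n=3$.
\end{center}

Only the last row needs a comment. The vectors
$f_{1,2}=\frac12(u_1\pm u_2)$ and $f_{3,4}=\frac12(u_3\pm u_4)$ are
orthonormal, and the 24 points are the $\pm f_i\pm f_j$ with $i<j$.
So the signed permutations of the $f_i$ are transitive on these
points, and all of them are vertices. They satisfy $|x_i|\le1-x_4$ for
$i=1,2,3$. These inequalities define the cone with apex $u_4$ over the
3-cube with vertices $\frac12(\pm u_1\pm u_2\pm u_3+u_4)$. Hence this
is the cone of the 24-cell at $u_4$, and the vertices of the 3-cube
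are the neighbours of $u_4$. The signed permutations of $u_1,u_2,u_3$
are transitive on the flags of the 3-cube, and so on the flags of the
24-cell through $u_4$. Thus the 24-cell is regular.

\section{Definitions and statement of the theorem.}\label{statement}

\subsection{Elementary polytopes.}
In this section the lattice is $\z^n$, with basis $e_1,\dots,e_n$.

\begin{definition}
A lattice polytope is {\it elementary} unless it is lattice-congruent
to $tQ$ for some lattice polytope $Q$ and some integer $t>1$.
\end{definition}

\subsection{Notation for the polytopes of the list.}\label{notation}
We keep the symbols and coordinates of~\cite{Kar}. Each polytope is
obtained by substituting a particular basis $u_1,\dots,u_n$ in the
column ``vertices'' of the table above. For an integer $p\ge1$ put
$$
\begin{array}{ll}
B_p:& u_i=e_i\ \ (i<n),\qquad u_n=(p-1)(e_1+\dots+e_{n-1})+pe_n;\\[2pt]
B':& u_1=e_1,\qquad u_i=e_1+2e_i\ \ (i>1).
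\end{array}
$$

{\bf Simplices.} The segment $\{\}^L$ is $[0,e_1]$. For $n\ge2$ the
simplex $\{3^{n-1}\}^L_p$ is given by the basis $B_p$.

{\bf Cubes.} The cubes $\{4,3^{n-2}\}^L_i$, $i=1,2,3$, are given by
$B_1$, $B_2$, $B'$ respectively.

{\bf Octahedra.} The octahedra $\{3^{n-2},4\}^L_i$, $i=1,2,3$, are
given by $B_1$, $B_2$, $\frac12B'$ respectively. The third one is then
translated by $-\frac12e_1$, so that its vertices are $0$, $-e_1$, and
$e_i$, $-e_1-e_i$ for $i>1$.

{\bf Hexagons and 24-cells.} The hexagons $\{6\}^L_1$ and $\{6\}^L_2$
are given by $B_1$ and $C$, and the 24-cells $\{3,4,3\}^L_1$ and
$\{3,4,3\}^L_2$ by $D_1$ and $D_2$, where
$$
\begin{array}{ll}
C:& u_1=2e_1+e_2,\quad u_2=e_1+2e_2;\\[2pt]
D_1:& u_1=e_2+e_3+e_4,\quad u_2=e_1+e_2+e_4,\quad
      u_3=e_1+e_3+e_4,\quad u_4=e_4;\\[2pt]
D_2:& u_1=e_1+e_2+e_3+e_4,\quad u_i=u_1-2e_i\ \ (i=2,3,4).
\end{array}
$$

\subsection{The classification theorem.}

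\begin{theorem}[Karpenkov]\label{main}
The following polytopes are elementary and lattice-regular, and every
elementary lattice-regular polytope is lattice-congruent to exactly
one of them.

\noindent{\bf Dimension 1:} the segment $\{\}^L$.

\noindent{\bf Dimension 2:} the triangles $\{3\}^L_1$, $\{3\}^L_3$;
the squares $\{4\}^L_1$, $\{4\}^L_2$; the hexagons $\{6\}^L_1$,
$\{6\}^L_2$.

\noindent{\bf Dimension $n\ge3$:} the simplices $\{3^{n-1}\}^L_p$,
where $p$ is a positive divisor of $n+1$; the cubes
$\{4,3^{n-2}\}^L_i$ and the octahedra $\{3^{n-2},4\}^L_i$, where
$i=1,2,3$; and, if $n=4$, the 24-cells $\{3,4,3\}^L_1$,
$\{3,4,3\}^L_2$.
\end{theorem}

\begin{remark}
We have corrected two slips in the arXiv text of~\cite{Kar}. The
second triangle is listed there as $\{3\}^L_2$, although Section~4 of
that paper uses the correct symbol $\{3\}^L_3$. The coordinates
printed there for the 24-cells are twice ours. They are all even, so
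they must be halved to give elementary polytopes.
\end{remark}

\section{Shapes of lattice-regular polytopes.}\label{shapes}

\subsection{Admissible lattices.}
Rather than fix the lattice and vary the polytope, we fix a regular
polytope and vary the lattice. Recall that a nonzero vector of a
lattice is {\it primitive} if it is not $k$ times a lattice vector for
any integer $k>1$.

\begin{definition}
Let $P$ be a regular polytope. A lattice of vectors is {\it invariant}
if the linear parts of all symmetries of $P$ preserve it. An invariant
lattice is {\it admissible} if it contains some edge vector, and hence
every edge vector, as a primitive vector.
\end{definition}

\begin{lemma}\label{dictionary}
{\rm(i)} An elementary lattice-regular polytope is regular for a
suitable scalar product, and its lattice is admissible.

{\rm(ii)} If $\Lambda$ is admissible for a regular polytope $P$ with a
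vertex $v$, then $P$ is elementary and lattice-regular with respect to
$v+\Lambda$.

{\rm(iii)} If $\Lambda_1\ne\Lambda_2$ are admissible for $P$, then no
affine transformation preserving $P$ takes $v+\Lambda_1$ onto
$v+\Lambda_2$.
\end{lemma}

\begin{proof}
(i) The group of lattice-affine transformations preserving $P$ is
finite, since it acts faithfully on the vertices. Averaging a scalar
product over this group makes $P$ regular. By Lemma~\ref{basic}(i) the
group contains all symmetries, so the lattice is invariant. Every edge
vector is $k$ times a primitive vector, with the same $k$ for all
edges. By connectedness $\frac1k(P-v)$ is a lattice polytope for a
vertex $v$, and therefore $k=1$.

(ii) By connectedness all vertices lie in $v+\Lambda$. A symmetry $g$
maps $v+\Lambda$ onto $gv+\Lambda=v+\Lambda$, so $P$ is
lattice-regular. It is elementary because its edge vectors are
primitive.

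(iii) Such a transformation is a symmetry by Lemma~\ref{basic}(i), so
its linear part preserves $\Lambda_1$.
\end{proof}

\begin{lemma}\label{integral}
Let $\Lambda$ be admissible for a regular polytope with edges of
squared length~$2$. Then $\sca xa\in\z$ for every $x\in\Lambda$ and
every edge vector $a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(ii) the reflection $x\mapsto x-\sca xa\,a$
preserves $\Lambda$. So $\sca xa\,a\in\Lambda$, and $a$ is primitive.
\end{proof}

\subsection{Induction on the vertex figure.}

\begin{proposition}\label{shape}
A regular polytope whose vertices lie in some lattice is similar to a
standard polytope.
\end{proposition}

\begin{proof}
We use induction on the dimension $n$. The case $n=1$ is clear. Let
$n\ge2$, and scale the polytope $P$ so that its edges have squared
length~$2$. The edge vectors generate an invariant lattice, and a
suitable multiple of this lattice is admissible. By
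Lemma~\ref{integral} the scalar products of edge vectors are integers.

Let $Q$ be the vertex figure at a vertex $v$. An edge of $Q$ joins
$v+a$ to $v+b$, where $a$ and $b$ are edge vectors of $P$. Its squared
length
$$
d=|a-b|^2=4-2\sca ab
$$
is thus a positive even integer. The vertices of $Q$ are vertices of
$P$, so they lie in a lattice of the hyperplane of $Q$. By induction
$Q$ is similar to a standard polytope, of circumradius $\rho$ say. The
squared circumradius of $Q$ is then $d\rho^2/2$, and
Lemma~\ref{basic}(iii) gives
$$
d\rho^2<4 .
$$
The column $\rho^2$ of the table in Subsection~\ref{standard} shows
that $\rho^2\ge\frac12$, and that the only solutions are these:
\begin{itemize}
\item $d=2$, $\rho^2<2$: $Q$ is a simplex, an octahedron, a square, or
a 3-cube;
\item $d=4$, $\rho^2<1$: $Q$ is a simplex;
\item $d=6$, $\rho^2<\frac23$: $Q$ is a segment.
\end{itemize}
By the last two columns of the same table, each of them is the vertex
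figure of a standard polytope. By Lemma~\ref{basic}(iv), $P$ is
isometric to that polytope.
\end{proof}

\section{Lattices for simplices and hexagons.}\label{simplices}

Given a basis $u_1,\dots,u_n$ and an integer $p\ge1$, put
$$
s=u_1+\dots+u_n,\qquad L_p=\z u_1+\dots+\z u_n+\z\,\frac sp .
$$
The lattice $L_p$ contains $L_1$ with index $p$.

\begin{proposition}\label{lat_simplex}
The admissible lattices of the standard simplex of dimension $n\ge2$
are the $L_p$ with $p$ dividing $n+1$. Those of the standard hexagon
are $L_1$ and $L_3$.
\end{proposition}

\begin{proof}
For both polytopes $\sca{u_i}{u_j}=1+\delta_{ij}$, and the edge
vectors are the $\pm u_i$ and the $u_i-u_j$ with $i\ne j$. They
generate $L_1$. So $L_1$ is invariant, and so is its dual lattice,
which consists of the vectors $x$ such that
$$
\sca x{u_j}=x_j+(x_1+\dots+x_n)\in\z\qquad\text{for all }j.
$$
This condition says that all $x_j$ are congruent modulo~$1$ to one
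number $t$ with $(n+1)t\in\z$. Thus the dual lattice is $L_{n+1}$, and
$L_{n+1}/L_1$ is cyclic of order $n+1$.

By Lemma~\ref{integral} an admissible lattice lies between $L_1$ and
$L_{n+1}$, so it is $L_p$ for a divisor $p$ of $n+1$. Conversely, such
an $L_p$ is invariant, because a finite cyclic group has at most one
subgroup of each order. The vector $u_1$ is primitive in $L_p$,
because the function $\sca{\,\cdot\,}{u_2}$ is integral on $L_p$ and
equals $1$ at $u_1$.
\end{proof}

\section{Lattices for cubes, octahedra, and 24-cells.}\label{cubes}

We need one more lattice,
$$
L'=\{x:\ 2x_1,\dots,2x_n\in\z,\ \ x_1+\dots+x_n\in\z\}.
$$
It has the basis $u_1$, $\frac12(u_2-u_1),\dots,\frac12(u_n-u_1)$, and
it contains $L_1$ with index $2^{n-1}$. Hence $L'=L_2$ for $n=2$,
while for $n\ge3$ the lattices $2L'$, $L_1$, $L_2$, $L'$ are distinct.

\begin{proposition}\label{lat_cube}
The admissible lattices are $L_1$, $L_2$, $L'$ for the standard cube;
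$L_1$, $L_2$, $2L'$ for the standard octahedron; and $L_2$, $L'$ for
the standard 24-cell.
\end{proposition}

All three cases follow from one lemma.

\begin{lemma}\label{signed}
For $n\ge2$, the lattices that are preserved by all signed
permutations and contain $u_1$ as a primitive vector are $L_1$, $L_2$,
and $L'$.
\end{lemma}

\begin{proof}
These three lattices clearly have both properties. Let $\Lambda$ be
any such lattice, and let $x\in\Lambda$. Subtracting from $x$ its
images under a sign change and under a transposition, we get
$$
2x_iu_i\in\Lambda,\qquad (x_i-x_j)(u_i-u_j)\in\Lambda .
$$
The first relation gives $L_1\subset\Lambda\subset\frac12L_1$. If
every $x\in\Lambda$ has all its coordinates congruent modulo~$1$, then
$\Lambda\subset L_2$, and so $\Lambda$ is $L_1$ or $L_2$. Otherwise
the second relation gives $\frac12(u_i-u_j)\in\Lambda$ for one pair
$i\ne j$, and hence for all pairs. Then $\Lambda\supset L'$. Since
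$L'$ has index $2$ in $\frac12L_1$ and $\frac12u_1\notin\Lambda$, we
have $\Lambda=L'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lat_cube}]
{\it Cubes.} The linear parts of the symmetries are the signed
permutations, and $u_1$ is an edge vector. So this case is
Lemma~\ref{signed}.

\vspace{1mm}

{\it Octahedra.} The symmetries are the signed permutations, and
$u_1\pm u_2$ are edge vectors. An admissible lattice contains their
sum $2u_1$, and so it has a primitive vector $tu_1$ with $t>0$. By
Lemma~\ref{signed} it is $tL_1$, $tL_2$, or $tL'$. All such lattices
are invariant. The vector $u_1-u_2$ is primitive in $L_1$, and also in
$L_2$, since a vector of $L_2$ with $x_3=0$ lies in $L_1$. It is twice
a primitive vector of $L'$. Hence the three lattices are admissible
exactly for $t=1$, $1$, and $2$ respectively.

\vspace{1mm}

{\it 24-cells.} The symmetries are linear and include the signed
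permutations. The edge vectors form one orbit, as do the vertices. The
edge vector
$$
u_4-\tfrac12(-u_1-u_2-u_3+u_4)=\tfrac12s
$$
is a vertex, so the two orbits coincide. An admissible lattice
therefore contains $u_1$ and $\frac12s$ as primitive vectors. By
Lemma~\ref{signed} it is $L_2$ or $L'$. Conversely, $L_2$ is generated
by the vertices, and $L'$ is dual to $L_2$ because $\sca x{u_i}=2x_i$
and $\sca x{\frac12s}=x_1+\dots+x_4$. So both are invariant, and the
edge vector $u_1$ is primitive in both.
\end{proof}

\section{Proof of Theorem~\ref{main}.}\label{final}

\subsection{Identification of the lattices.}
For each basis of Subsection~\ref{notation} we express $\z^n$ in terms
of the $u_i$. The identities in the last column show that the
generators of the indicated lattice are integer vectors, and that this
lattice contains every $e_i$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
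\begin{tabular}{c|c|l}
basis & $\z^n$ & identities\\
\hline
$B_p$ & $L_p$ & $u_i=e_i$ for $i<n$;\quad $s/p=e_1+\dots+e_n$\\
$B'$ & $L'$ & $u_1=e_1$;\quad $\frac12(u_i-u_1)=e_i$ for $i>1$\\
$\frac12B'$ & $2L'$ & $2u_1=e_1$;\quad $u_i-u_1=e_i$ for $i>1$\\
$C$ & $L_3$ & $s/3=e_1+e_2$;\quad $u_1-s/3=e_1$\\
$D_1$ & $L_2$ & $u_4=e_4$;\quad
  $s/2-u_4-u_i=e_1,\,e_3,\,e_2$ for $i=1,2,3$\\
$D_2$ & $L'$ & $u_1=e_1+\dots+e_4$;\quad
  $\frac12(u_1-u_i)=e_i$ for $i>1$
\end{tabular}
\end{center}

Compare this table with Propositions~\ref{lat_simplex}
and~\ref{lat_cube}. Up to an affine map, the polytopes of the theorem
with $n\ge2$, taken with the lattice $\z^n$, are exactly the standard
polytopes $P$ taken with the lattices $v+\Lambda$, where $v$ is a
vertex of $P$ and $\Lambda$ is admissible. Each pair $(P,\Lambda)$
occurs once.

\subsection{End of the proof.}
In dimension $1$ the only elementary polytopes are the unit segments,
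and the theorem is clear. Let $n\ge2$.

The listed polytopes are elementary and lattice-regular by
Lemma~\ref{dictionary}(ii). By Lemma~\ref{dictionary}(i) and
Proposition~\ref{shape}, an affine map takes any elementary
lattice-regular polytope to a standard one, and takes its lattice to
an admissible one. So every such polytope is lattice-congruent to a
listed polytope.

Different standard polytopes of the same dimension have different
numbers of vertices. Different admissible lattices of one standard
polytope give non-congruent polytopes by Lemma~\ref{dictionary}(iii).
Hence the listed polytopes are pairwise non-congruent, and
Theorem~\ref{main} is proved. \qed

\begin{thebibliography}{9}

\bibitem{Cox}
H.~S.~M.~Coxeter, {\it Regular Polytopes}, 3rd ed., Dover, New York,
1973.

\bibitem{Kar}
O.~Karpenkov, {\it Classification of lattice-regular lattice convex
polytopes}, Funct. Anal. Other Math., v.~1 (2006), pp.~17--35;
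arXiv:math/0602193.

\bibitem{McM}
P.~McMullen, {\it Combinatorially regular polytopes}, Mathematika,
v.~14 (1967), pp.~142--150.

\bibitem{MR}
P.-L.~Montagard, N.~Ressayre, {\it Regular lattice polytopes and root
systems}, Bull. London Math. Soc., v.~41 (2009), pp.~227--241;
arXiv:math/0609809.

\bibitem{Zie}
G.~M.~Ziegler, {\it Lectures on Polytopes}, Graduate Texts in
Mathematics, v.~152, Springer, New York, 1995.

\end{thebibliography}

\end{document}
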